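\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\M}{\mathcal{M}}
\newcommand{\BM}{\partial\mathcal{M}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\qr}{\mathbb{Q}}
\newcommand{\esp}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\up}{{\uparrow}}
\newcommand{\Pyr}{\mathrm{Pyr}}
\newcommand{\AST}{\textsf{AST}}
\newcommand{\scal}[2]{\langle#1,#2\rangle}

\title{The Exact Range of the Cut-Invariant\\ Law of Large Numbers for Random Heaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the Law of large numbers for a random infinite heap holds simultaneously along all cuts. For a Bernoulli measure on an irreducible heap monoid, with finitely or infinitely many pieces, this happens if and only if the weights of the pieces are summable. The law then holds for every integrable sub-additive cocycle. The same criterion applies to Markov measures on concurrent systems. Without summability, cut-invariance still holds among integrable asynchronous stopping times, for additive and sub-additive functions; exhaustiveness is automatic, and integrability cannot be dropped. For summable Bernoulli measures we also find the probability of a large deviation up to a constant factor, and show that it is cut-invariant.
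\end{abstract}

\section{Introduction}

A heap of pieces is a word in which certain pairs of letters are allowed to commute. The monoids formed by heaps go back to Cartier and Foata~\cite{CF}, and their geometric picture to Viennot~\cite{Vi}. They are a standard model for concurrent executions~\cite{DR}. Abbes and Mairesse~\cite{AM} constructed the Bernoulli measures on infinite heaps. Under such a measure, a finite heap lies at the bottom of the random heap~$\xi$ with probability equal to the product of the weights $p_a$ of its pieces. Since $\xi$ may have many sub-heaps of a given length, a Law of large numbers has to say how $\xi$ is cut, and one wants the limit not to depend on this choice.

The first such law is due to Abbes \cite[Th.~6.2]{Ab}. The cuts are obtained by iterating an asynchronous stopping time (\AST), assumed to be exhaustive and integrable, and the means of an additive function converge to a constant independent of the \AST. For non-negative sub-additive functions, independence is proved among first hitting times \cite[Th.~7.1]{Ab}. The strongest later law that we know of is that of Abbes and Jug\'e \cite[Th.~5.6]{AJ}. It concerns Markov measures on irreducible concurrent systems, lets finite heaps approach $\xi$ in an arbitrary way, and covers the functions which are either additive, or sub-additive and non-decreasing. Central limit theorems for random heaps of prescribed length are found in~\cite{AGJM}. All these works assume that there are finitely many pieces.

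We allow infinitely many pieces, and obtain a necessary and sufficient condition. For an irreducible monoid, \emph{the Law of large numbers holds along all cuts if and only if}
\begin{equation}\label{eq:sum}
\sum_{a}p_a<\infty ,
\end{equation}
that is, if and only if the bottom layer of $\xi$ has finite mean size. Under this condition the law holds for every integrable sub-additive cocycle, with no assumption of sign or of monotonicity. This is Theorem~\ref{thm:main}. We prove it for Markov measures, so that it extends the law of~\cite{AJ} as well. Already for finitely many pieces it covers functions outside the classes above, such as the logarithm of the norm in a representation of the monoid by invertible matrices. For Bernoulli measures we also dispense with irreducibility (Theorem~\ref{thm:add}). The additive law holds along all cuts exactly when $\xi$ has a single minimal piece with positive probability, and the vector of densities is the conditional law of that piece.

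Stopping times behave better than arbitrary cuts. We prove that both laws of~\cite{Ab} remain true without~\eqref{eq:sum}, for all non-zero integrable \AST\ and for sub-additive functions of any sign, and we give a variational formula for the limit (Theorem~\ref{thm:ast}). Exhaustiveness turns out to be automatic. Integrability is superfluous under~\eqref{eq:sum}, but not in general (Proposition~\ref{prop:counter}). We do not characterize the non-summable measures for which it could be omitted.

Finally, the speed of convergence is cut-invariant too. Under~\eqref{eq:sum}, the probability that \emph{some} sub-heap of length $n$ has an atypical mean and the probability that \emph{all} of them do have the same order $n^{-1/2}e^{-n\Lambda^*}$, with an explicit rate $\Lambda^*$ (Theorem~\ref{thm:ld}).

The finite Markov chain of cliques, on which the earlier proofs rely, is not available here. We use instead the decomposition of heaps into pyramids \cite{Vi,Ab2,AJgen}, together with recurrence arguments modelled on the theory of countable Markov chains.

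Section~\ref{sec:ex} shows on an example how cut-invariance can fail. Section~\ref{sec:back} sets up the definitions, and Section~\ref{sec:hit} studies hitting times. The law along all cuts is proved in Section~\ref{sec:all}, and the law along stopping times in Section~\ref{sec:ast}. Section~\ref{sec:ld} treats large deviations.

\section{Failure of Cut-Invariance on an Example}\label{sec:ex}

A server is shared by clients $i=1,2,\dots$ Client $i$ has a private action~$a_i$, and an action $b_i$ performed jointly with the server. Two distinct pieces commute, except for the pairs $\{b_i,b_j\}$ and $\{a_i,b_i\}$. Fix positive numbers $q_i$ of sum~$1$, and numbers $s_i\in(0,1)$, such that
\[
L=\sum_i\frac{q_i}{1-s_i}<\infty .
\]
A \emph{round} draws a client $J$ with law~$q$, then an integer $N\geq0$ with $\pr(N\geq k\mid J=i)=s_i^k$, and piles up $a_J^N\cdot b_J$. Independent rounds produce an infinite heap~$\xi$.

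Every finite heap can be written in a unique way as
\[
x=(a_{i_1}^{n_1}\cdot b_{i_1})\cdots(a_{i_k}^{n_k}\cdot b_{i_k})\cdot\prod_i a_i^{m_i}.
\]
It lies at the bottom of $\xi$ if and only if the first $k$ rounds are the ones displayed and, for each~$i$, the first later round with $J=i$ has $N\geq m_i$. The probability of this event is the product, over the pieces of~$x$, of the weights
\[
p_{a_i}=s_i,\qquad p_{b_i}=q_i(1-s_i).
\]
Hence the law of $\xi$ is a Bernoulli measure.

A round has mean length~$L$. If $\xi$ is cut after each round, the proportion of server actions therefore tends to~$1/L$. Suppose now that $\sum s_i=\infty$. By the Borel--Cantelli lemma, infinitely many of the pieces $a_i$ touch the ground. Any finite sub-heap can thus be enlarged by as many private actions as we like, and there is an increasing sequence of sub-heaps, with union~$\xi$, along which the proportion of server actions tends to~$0$.

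We shall see that no such sequence exists if $\sum s_i<\infty$, and that integrable stopping times give the limit $1/L$ in all cases.

\section{Heap Monoids, Bernoulli and Markov Measures}\label{sec:back}

\subsection{Heaps. Sub-Heaps. Cuts}

Let $\Sigma$ be a non-empty, finite or countable set of \emph{pieces}, with a reflexive and symmetric \emph{dependence relation}~$D$. The heap monoid is
\[
\M=\langle\Sigma\mid ab=ba\text{ for }(a,b)\notin D\rangle ,
\]
with unit~$0$. It is \emph{irreducible} if the graph $(\Sigma,D)$ is connected. It is always cancellative. We write $\M_S$ for the sub-monoid generated by $S\subseteq\Sigma$. A \emph{clique} is a finite product of distinct and pairwise commuting pieces.

We use the description of heaps by partial orders \cite{Vi,DR}. A \emph{heap} is a $\Sigma$-labelled poset, up to isomorphism, in which every element has finitely many elements below it, elements with dependent labels are comparable, and these comparable pairs generate the order. The finite heaps are the elements of~$\M$. The infinite heaps form the \emph{boundary}~$\BM$, which for finite $\Sigma$ is the boundary used in~\cite{Ab}. Let $|x|$ be the number of elements of~$x$, and $|x|_a$ the number of occurrences of~$a$. For $\varphi:\Sigma\to\bbR$ and $x\in\M$, put $\scal\varphi x=\sum_a\varphi(a)|x|_a$.

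A \emph{sub-heap} $x\leq\xi$ is a downward closed subset of~$\xi$. The occurrences of a piece form a chain, of which $x$ contains an initial segment; so $x$ is determined inside $\xi$ by the numbers~$|x|_a$. Union and intersection of sub-heaps are denoted by $\vee$ and~$\wedge$. For finite $x\leq\xi$, the complement $\xi-x$ is a heap, and $x\cdot y\leq\xi$ is equivalent to $y\leq\xi-x$.

\begin{definition}
Let $\xi\in\BM$. A quantity $u(x)$ tends to $\ell\in[-\infty,\infty]$ \emph{along all cuts} of $\xi$ if, for every neighbourhood $O$ of~$\ell$, there is an $n$ such that $u(x)\in O$ for all finite $x\leq\xi$ with $|x|\geq n$. An \emph{exhaustive sequence} is a non-decreasing sequence of finite sub-heaps with union~$\xi$.
\end{definition}

\subsection{Bernoulli Measures. Markov Measures}

The $\sigma$-algebra of $\BM$ is generated by the cylinders $\up x=\{\xi\in\BM:x\leq\xi\}$, for $x\in\M$. Together with $\emptyset$ they form a $\pi$-system. A probability $\pr$ on $\BM$ is \emph{Bernoulli} if
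\[
f(x):=\pr(\up x)=\prod_a p_a^{|x|_a}\qquad(x\in\M)
\]
for some weights $p_a>0$. For irreducible monoids, countability of $\Sigma$ is no restriction. Indeed the cylinders $\up(b\cdot a)$, for $b$ dependent on~$a$ and $b\neq a$, are disjoint and have positive probability, so that $a$ has countably many neighbours.

The next definitions are those of \cite{Ab3,AJ}, except that $\Sigma$ may be infinite. A \emph{concurrent system} is a partial right action $(\alpha,x)\mapsto\alpha\cdot x$ of $\M$ on a finite set of states. It is \emph{irreducible} if $\M$ is irreducible, the action is transitive, and for every state $\alpha$ and piece $b$ there is $u\in\M$ such that $\alpha\cdot(u\cdot b)$ is defined. A \emph{Markov measure} is a family of probabilities $\pr_\alpha$ on $\BM$ such that $f_\alpha(x)=\pr_\alpha(\up x)$ is positive exactly when $\alpha\cdot x$ is defined, and in that case
\[
f_\alpha(x\cdot y)=f_\alpha(x)f_{\alpha\cdot x}(y).
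\]
Bernoulli measures are the case of a single state. We call the measure \emph{summable} if $\sum_{b\in\Sigma}f_\alpha(b)<\infty$ for every~$\alpha$. This is automatic if $\Sigma$ is finite.

We regard $\pr_\alpha$ as a measure on the set $\Omega$ of pairs $\omega=(\alpha,\xi)$ such that $\alpha\cdot x$ is defined for all finite $x\leq\xi$, and we put $\omega-x=(\alpha\cdot x,\xi-x)$. For measurable $g\geq0$ and $f_\alpha(x)>0$,
\begin{equation}\label{eq:markov}
\esp_\alpha\bigl(\mathbf 1_{\{x\leq\xi\}}\,g(\omega-x)\bigr)=f_\alpha(x)\,\esp_{\alpha\cdot x}(g),
\end{equation}
because this holds for indicators of cylinders. ``Almost surely'' means under every~$\pr_\alpha$.

\subsection{Asynchronous Stopping Times}\label{sec:astdef}

Following~\cite{Ab}, an \AST\ assigns to each $\xi\in\BM$ a sub-heap $W(\xi)$, in such a way that $\{W=x\}=\up x$ for every finite value $x$ of~$W$. Its iterates are $W_0=0$ and $W_{n+1}=W_n\cdot W(\xi-W_n)$, with $W_{n+1}=\xi$ if one of the two factors is infinite. If $x_1,\dots,x_n$ are finite values of~$W$, the first $n$ increments equal $x_1,\dots,x_n$ exactly on $\up(x_1\cdots x_n)$. Hence each $W_n$ is an \AST.

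Given a Bernoulli measure, we call $W$ \emph{proper} if it is a.s.\ finite and not identically~$0$. It is then never~$0$, and by the previous remark its increments are i.i.d.\ copies of~$W$. A proper \AST\ is \emph{integrable} if $\esp|W|<\infty$, and \emph{exhaustive} if $\bigvee_nW_n=\xi$ a.s.

\section{Hitting Times and Recurrence}\label{sec:hit}

\subsection{Pyramids. Remainders}

Fix a piece~$a$. Let $V_k^a(\xi)$ be the smallest sub-heap containing $k$ occurrences of~$a$, or $\xi$ if there is none. These are the iterates of the \emph{first hitting time} $V^a=V_1^a$. The finite values of $V^a$ form the set $\Pyr_a$ of \emph{$a$-pyramids}: finite heaps with a single occurrence of~$a$, which is their greatest element. A heap is \emph{$a$-free} if $a$ does not occur in it. The \emph{remainder} $R^a(\xi)$ is the largest $a$-free sub-heap of~$\xi$; it may be infinite. We drop the superscript when $a$ is fixed.

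The following facts are read directly on the poset; compare~\cite{AJgen}.
\begin{enumerate}
\item[(P1)] If $V_k$ is finite, the finite sub-heaps of $\xi$ with exactly $k$ occurrences of $a$ are the heaps $V_k\cdot r$, with $r\leq R(\xi-V_k)$ finite.
\item[(P2)] Every $x\in\M$ has a unique factorization $v_1\cdots v_k\cdot r$ with $k\geq0$, $v_i\in\Pyr_a$ and $r$ an $a$-free heap.
\item[(P3)] If $r\leq\xi$ is finite and $a$-free, then $R(\xi)=r\cdot R(\xi-r)$.
\item[(P4)] If $b_1,\dots,b_j=a$ is a simple path in $(\Sigma,D)$, then $b_1\cdots b_j\in\Pyr_a$.
\end{enumerate}

In the rest of this section we consider a Markov measure on an irreducible system.

\subsection{Recurrence and Summability}

\begin{lemma}\label{lem:rec}
Almost surely, the following holds. If a sub-heap $\zeta\leq\xi$ contains infinitely many occurrences of some piece, then $\zeta=\xi$ and every piece occurs infinitely often in~$\xi$.
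\end{lemma}

\begin{proof}
Let $(a,b)\in D$ with $a\neq b$. For each state $\beta$, choose $y_\beta=u\cdot b\cdot u'\cdot a$ such that $\beta\cdot y_\beta$ is defined, and let $\varepsilon=\min_\beta f_\beta(y_\beta)>0$. Let $\mathcal G_k$ be generated by the events $\{V_j^a=x\}$, for $j\leq k$ and $x\in\M$. Let $A_m$ be the event that, for some $l>m$, $V_l$ is finite and $b$ occurs in $V_l-V_m$. It belongs to $\bigvee_k\mathcal G_k$.

Let $k\geq m$. The atoms of $\mathcal G_k$ on which $V_k$ is finite are cylinders~$\up x$, and $\up(x\cdot y_{\alpha\cdot x})\subseteq A_m$. Hence $\pr_\alpha(A_m\mid\mathcal G_k)\geq\varepsilon$ a.s.\ on $\{V_k\in\M\}$. By L\'evy's zero--one law, all the events $A_m$ occur a.s.\ on $\{|\xi|_a=\infty\}$, and then $|\xi|_b=\infty$. Since $(\Sigma,D)$ is connected, almost surely either no piece or every piece occurs infinitely often.

Suppose that every piece does, and that $|\zeta|_a=\infty$. Then $\zeta$ contains all occurrences of~$a$. If $(a,b)\in D$, an occurrence of $b$ is comparable with all of them and lies above finitely many. So it lies below one of them, and belongs to~$\zeta$. By connectedness, $\zeta=\xi$.
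\end{proof}

Put $Z^a_\alpha=\sum_{r}f_\alpha(r)$, the sum being over the finite $a$-free heaps. This is the mean number of finite sub-heaps of~$R^a$. For finite~$\Sigma$, its finiteness is a form of the spectral property of \cite{AMC,AJ}; see also \cite[\S~6.3]{Ab}.

\begin{proposition}\label{prop:sum}
The following are equivalent:
\begin{enumerate}
\item[(a)] the measure is summable;
\item[(b)] for every piece~$a$, $R^a$ is almost surely finite;
\item[(c)] for some piece~$a$, $\pr_\beta(R^a\in\M)>0$ for every state~$\beta$.
\end{enumerate}
If they hold, every piece a.s.\ occurs infinitely often, and $Z_\alpha^a<\infty$ for all $a$ and~$\alpha$.
\end{proposition}

\begin{proof}
Assume~(a). Choose a finite set $F\subseteq\Sigma$ such that $\eta=\sum_{b\notin F}\max_\alpha f_\alpha(b)<1$. From any state, the mean number of sub-heaps belonging to $\M_{\Sigma\setminus F}$ is at most $\sum_n\eta^n<\infty$. By~\eqref{eq:markov}, almost surely none of the heaps $\xi-x$, for finite $x\leq\xi$, has an infinite sub-heap avoiding~$F$.

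It follows that every infinite $\zeta\leq\xi$ contains infinitely many occurrences of some piece of~$F$. Otherwise a finite $x\leq\zeta$ would contain all elements of $\zeta$ labelled in~$F$, and $\zeta-x$ would avoid~$F$. By Lemma~\ref{lem:rec}, every piece occurs infinitely often and the only infinite sub-heap of $\xi$ is $\xi$ itself. This gives~(b), and (b) implies~(c).

Let $a$ be as in~(c). For each $\beta$ choose $r_\beta\in\M$ with $\varepsilon_\beta=\pr_\beta(R=r_\beta)>0$. If $r$ is $a$-free and $\alpha\cdot r=\beta$, then (P3) and~\eqref{eq:markov} give $\pr_\alpha(R=r\cdot r_\beta)=f_\alpha(r)\varepsilon_\beta$. As $r\mapsto r\cdot r_\beta$ is injective, we get $Z^a_\alpha\leq\sum_\beta1/\varepsilon_\beta<\infty$. In particular $\sum_{b\neq a}f_\alpha(b)<\infty$, which is~(a). By~(b), this argument applies to every piece.
\end{proof}

\subsection{Enclosing Sub-Heaps between Hitting Times}\label{sec:enclose}

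Assume the measure summable, and fix~$a$. Almost surely all $V_k$ are finite, and $\bigvee_kV_k=\xi$ by Lemma~\ref{lem:rec}. Put $\theta\omega=\omega-V_1$, so that $\theta^k\omega=\omega-V_k$. By~\eqref{eq:markov}, the states $\alpha_k=\alpha\cdot V_k$ form a finite Markov chain. For a closed communicating class $K$ of this chain, with stationary law~$\pi$, put $\qr_K=\sum_{\beta\in K}\pi(\beta)\pr_\beta$. In the Bernoulli case $\qr_K=\pr$.

\begin{lemma}\label{lem:enclose}
The shift $\theta$ preserves $\qr_K$ and is ergodic. Moreover, $\qr_K$-a.s.\ there are integers $l(k)\geq k$ with $l(k)/k\to1$ such that, for all $k$ and all finite $x\leq\xi$,
\begin{equation}\label{eq:enclose}
|x|_a=k\quad\Longrightarrow\quad V_k\leq x\leq V_{l(k)} .
\end{equation}
In particular $|x|_a\to\infty$ along all cuts.
\end{lemma}

\begin{proof}
The pairs $(\alpha_k,V_{k+1}-V_k)$ form a Markov chain on the countable set of pairs $(\beta,v)\in K\times\Pyr_a$ with $f_\beta(v)>0$. It moves from $(\beta,v)$ to $(\beta\cdot v,v')$ with probability $f_{\beta\cdot v}(v')$. This chain is irreducible, and stationary under~$\qr_K$, hence ergodic. Its path determines~$\omega$, and its shift corresponds to~$\theta$. This proves the first claim.

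Since $R$ is finite and $\bigvee_kV_k=\xi$, there is an $m$ such that $E=\{R\leq V_m\}$ has positive measure. Let $k'$ be the least integer $\geq k$ with $\theta^{k'}\omega\in E$. By Birkhoff's theorem the visits to $E$ have a positive limiting frequency, so $k'/k\to1$. If $|x|_a=k$, then $V_k\leq x$, and $x\vee V_{k'}$ has exactly $k'$ occurrences of~$a$. By~(P1),
\[
x\leq V_{k'}\cdot R(\xi-V_{k'})\leq V_{k'}\cdot V_m(\xi-V_{k'})=V_{k'+m}.
\]
Take $l(k)=k'+m$.
\end{proof}

\section{The Law of Large Numbers along All Cuts}\label{sec:all}

\subsection{Statement of the Law}

\begin{definition}
A \emph{sub-additive cocycle} is a family of real numbers $c(x,\omega)$, defined for $\omega=(\alpha,\xi)\in\Omega$ and finite $x\leq\xi$, measurable in~$\omega$, such that $c(0,\omega)=0$ and
\[
c(x\cdot y,\omega)\leq c(x,\omega)+c(y,\omega-x)\qquad\text{whenever }x\cdot y\leq\xi .
\]
It is \emph{integrable} if there is a function~$g$, integrable under every~$\pr_\alpha$, such that $c(b,\omega)\leq g(\omega)$ for all pieces $b\leq\xi$.
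\end{definition}

For finite~$\Sigma$, integrability means that each $c(b,\cdot)^+$ is integrable on~$\up b$, as in Kingman's theorem. A sub-additive function on~$\M$, possibly depending on the initial state, is a cocycle once its value at $0$ is set to~$0$. It is integrable as soon as it is bounded above on~$\Sigma$.

\begin{theorem}\label{thm:main}
Consider a Bernoulli measure on an irreducible heap monoid, or more generally a Markov measure on an irreducible concurrent system, with finitely or countably many pieces. The following are equivalent.
\begin{enumerate}
\item[(i)] The measure is summable.
\item[(ii)] For every integrable sub-additive cocycle $c$ there is a constant $Mc\in[-\infty,\infty)$, independent of the initial state, such that almost surely
\[
\frac{c(x,\omega)}{|x|}\longrightarrow Mc\qquad\text{along all cuts.}
\]
\item[(iii)] For every bounded $\varphi:\Sigma\to\bbR$, almost surely, the means $\scal\varphi{x_n}/|x_n|$ converge for every exhaustive sequence~$(x_n)$.
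\end{enumerate}
\end{theorem}

For Bernoulli measures we can remove irreducibility and compute the additive limits. Let $h_a$ be the probability that $\xi$ has exactly one minimal element and that it is labelled~$a$, and put $h=\sum_ah_a\leq1$.

\begin{theorem}\label{thm:add}
Let $\pr$ be a Bernoulli measure on any heap monoid with finitely or countably many pieces.
\begin{enumerate}
\item Property {\normalfont(iii)} holds if and only if $h>0$.
\item Suppose $h>0$, and put $\gamma_a=h_a/h$. If $\varphi\geq0$, or if $\sum_a\gamma_a|\varphi(a)|<\infty$, then almost surely
\[
\frac{\scal\varphi x}{|x|}\longrightarrow\sum_a\gamma_a\varphi(a)\qquad\text{along all cuts.}
\]
\item Property {\normalfont(ii)} holds if and only if $\M$ is irreducible and $\pr$ is summable.
\end{enumerate}
\end{theorem}

\subsection{Computing the Densities}

The proof will show that $h>0$ implies summability. Inclusion--exclusion then gives an absolutely convergent sum over cliques:
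\[
h_a=\sum_{\delta\geq a}(-1)^{|\delta|-1}f(\delta).
\]
Thus $\gamma$ is the M\"obius transform of~$f$, restricted to single pieces and normalized. No invariant measure has to be computed, in contrast with \cite[Cor.~6.3]{Ab}.

For the example of Section~\ref{sec:ex}, summability means $\sum s_i<\infty$. With $\Pi=\prod_j(1-s_j)$, one finds $h_{b_i}=q_i\Pi$ and $h_{a_i}=q_is_i\Pi/(1-s_i)$. Hence $h=L\Pi$, and server actions have density $1/L$ along all cuts.

\subsection{Proof of Theorem~\ref{thm:main}}

Clearly (ii) implies~(iii). We prove that (i) implies~(ii), and that (iii) implies~(i).

\subsubsection{Sufficiency of Summability}

We use Kingman's theorem~\cite{Ki} in the following form. If $T$ is an ergodic measure-preserving map of a probability space, if $g_{n+m}\leq g_n+g_m\circ T^n$ and if $g_1^+$ is integrable, then $g_n/n\to\inf_n\esp g_n/n\in[-\infty,\infty)$ almost surely.

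Assume~(i). Let $c$ be an integrable cocycle, with bound $g\geq1$. Fix a piece~$a$, and put
\[
H(\omega)=\sum_{r\leq R(\xi)}g(\omega-r).
\]
By \eqref{eq:markov} and Proposition~\ref{prop:sum}, $\esp_\alpha H\leq Z^a_\alpha\max_\beta\esp_\beta g<\infty$. By~(P1), $H(\theta^j\omega)$ is the sum of $g(\omega-x)$ over all finite $x\leq\xi$ with $|x|_a=j$.

Let $x\leq y\leq\xi$ be finite. Going from $x$ to $y$ by adding one piece at a time, we pass through distinct sub-heaps, each with between $|x|_a$ and $|y|_a$ occurrences of~$a$. Therefore
\begin{equation}\label{eq:chain}
c(y,\omega)\leq c(x,\omega)+\sum_{j=|x|_a}^{|y|_a}H(\theta^j\omega).
\end{equation}
Since $g\geq1$, the same inequality holds with the length in place of~$c$.

Let $K$ be a closed class as in \S~\ref{sec:enclose}. By~\eqref{eq:chain}, both $c(V_1,\cdot)^+$ and $|V_1|$ are at most $H+H\circ\theta$, which is $\qr_K$-integrable. The theorems of Kingman and Birkhoff give constants $\ell\in[-\infty,\infty)$ and $d\in[1,\infty)$ such that, $\qr_K$-a.s.,
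\[
\frac{c(V_k,\omega)}k\to\ell,\qquad\frac{|V_k|}k\to d .
\]
Let $l(k)$ be as in Lemma~\ref{lem:enclose}. Birkhoff's theorem and $l(k)/k\to1$ imply that $e_k=\sum_{j=k}^{l(k)}H(\theta^j\omega)$ is $o(k)$. For every finite $x\leq\xi$ with $|x|_a=k$, \eqref{eq:enclose} and~\eqref{eq:chain} yield
\[
c(V_{l(k)},\omega)-e_k\leq c(x,\omega)\leq c(V_k,\omega)+e_k,\qquad|V_k|\leq|x|\leq|V_{l(k)}| .
\]
Hence $c(x,\omega)/|x|$ tends to $M_K=\ell/d$ along all cuts, $\pr_\beta$-a.s.\ for every $\beta\in K$. This settles the Bernoulli case.

Now let $\alpha$ be any state. Choose $\beta\in K$ and $u\in\M$ with $\beta\cdot u=\alpha$. By~\eqref{eq:markov}, for $\pr_\alpha$-almost every $\omega=(\alpha,\xi)$, the convergence just proved holds at $\omega'=(\beta,u\cdot\xi)$. Since
\[
c(x,\omega)\geq c(u\cdot x,\omega')-c(u,\omega'),
\]
the lower limit of $c(x,\omega)/|x|$ along all cuts is at least~$M_K$. Taking $\alpha$ in another closed class shows that all the constants $M_K$ are equal, say to~$Mc$.

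Finally, $\pr_\alpha$-a.s.\ some $\alpha_j$ belongs to a closed class, and by~\eqref{eq:markov} the convergence holds at $\theta^j\omega$. By (P1) and Proposition~\ref{prop:sum}, only finitely many sub-heaps have fewer than $j$ occurrences of~$a$. All other finite sub-heaps satisfy
\[
c(x,\omega)\leq c(V_j,\omega)+c(x-V_j,\theta^j\omega).
\]
So the upper limit is at most~$Mc$, and (ii) is proved.

\subsubsection{Necessity of Summability}

By Proposition~\ref{prop:sum}, the next lemma completes the proof. It uses the transitivity of the action, but not the irreducibility of~$\M$.

\begin{lemma}\label{lem:nec}
If {\normalfont(iii)} holds, there is a piece $a$ such that $\pr_\beta(R^a\in\M)>0$ for every~$\beta$.
\end{lemma}

\begin{proof}
Enumerate $\M=\{y_1,y_2,\dots\}$, and let $X_n$ be the union of those $y_i\leq\xi$ with $i\leq n$. This is a measurable exhaustive sequence. Fix~$\alpha$ and put $\nu_n(b)=\esp_\alpha(|X_n|_b/|X_n|)$, with $0/0=0$. The total mass of $\nu_n$ tends to~$1$. By (iii) and dominated convergence, $\sum_b\varphi(b)\nu_n(b)$ converges for every bounded~$\varphi$. By Schur's theorem~\cite{Sc}, a sequence of $\ell^1$ with this property converges in norm. So $\lim\nu_n(a)>0$ for some piece~$a$.

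Thus, on an event of positive $\pr_\alpha$-probability, $\xi$ has an exhaustive sequence $(x_n)$ such that $|x_n|_a/|x_n|$ has a positive limit. The same holds under every~$\pr_\beta$: choose $u$ with $\beta\cdot u=\alpha$, and use $x_n=u\cdot X_n(\xi-u)$ on~$\up u$.

Suppose that such a heap has $R^a$ infinite. We can then build an exhaustive sequence
\[
x_{n_1}\leq x_{n_1}\vee r_1\leq x_{n_2}\leq x_{n_2}\vee r_2\leq\cdots,
\]
with $r_i\leq R^a$ finite and $|r_i|\geq i\,|x_{n_i}|$. The proportion of $a$ tends to $0$ along the even terms, and to a positive limit along the odd terms. By~(iii), this happens only on a null set.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:add}}

Write $Z^a$ for $Z^a_\alpha$. We have $h_a=\pr(R^a=0)$, and (P3) gives
\begin{equation}\label{eq:lawR}
\pr(R^a=r)=f(r)\,h_a\qquad\text{for every finite $a$-free heap }r.
\end{equation}
If $h_a>0$, it follows that $Z^a<\infty$. If $Z^a<\infty$, then $R^a$ is a.s.\ finite, and summing~\eqref{eq:lawR} gives $h_aZ^a=1$. So in all cases $h_a=1/Z^a$. By Lemma~\ref{lem:nec} and~\eqref{eq:lawR}, (iii) implies $h>0$. The converse will follow from point~2.

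\subsubsection{Reduction to the Irreducible Case}

Assume $h_a>0$. Then $Z^a<\infty$, so $\pr$ is summable. Let $S$ be the connected component of~$a$ in $(\Sigma,D)$. The elements of $\xi$ labelled outside $S$ form an $a$-free sub-heap, which is a.s.\ finite and has no effect on limits of additive means. The other elements form an a.s.\ infinite heap, whose law is a summable Bernoulli measure for the irreducible monoid~$\M_S$. In particular $h_b=0$ for $b\notin S$.

Since $\M=\M_S\times\M_{\Sigma\setminus S}$, passing to $\M_S$ divides all the numbers $Z^b$, $b\in S$, by the same finite factor $\sum_{x\in\M_{\Sigma\setminus S}}f(x)$. This leaves $\gamma$ unchanged. To prove point~2, we may therefore assume that $\M$ is irreducible.

\subsubsection{Identification of the Limit}

By Proposition~\ref{prop:sum}, all hitting times are a.s.\ finite and all $Z^b$ are finite. Let $b\in\Sigma$ and $t\in(0,1)$. We compute $\sum_xf(x)t^{|x|_b}$ by means of~(P2), first with $b$-pyramids and then with $a$-pyramids:
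\[
\frac{Z^b}{1-t}=\frac1{1-\esp\,t^{|V^a|_b}}\sum_{r\in\M_{\Sigma\setminus\{a\}}}f(r)\,t^{|r|_b}.
\]
Letting $t\uparrow1$, we obtain by monotone convergence an analogue of Kac's formula:
\begin{equation}\label{eq:kac}
\esp|V^a|_b=\frac{Z^a}{Z^b}=\frac{\gamma_b}{\gamma_a},\qquad\esp|V^a|=\frac1{\gamma_a}.
\end{equation}
Let $\varphi\geq0$. For $|x|_a=k$, Lemma~\ref{lem:enclose} gives
\[
\frac{\scal\varphi{V_k}}{|V_{l(k)}|}\leq\frac{\scal\varphi x}{|x|}\leq\frac{\scal\varphi{V_{l(k)}}}{|V_k|}.
\]
By~\eqref{eq:kac} and the Strong law for the i.i.d.\ increments of~$V^a$, both bounds tend to $\sum_b\gamma_b\varphi(b)\in[0,\infty]$. Splitting a general $\varphi$ into its positive and negative parts proves point~2, and hence point~1.

\subsubsection{Sub-Additive Functions on Reducible Monoids}

In view of Theorem~\ref{thm:main}, point~3 only requires us to show that (ii) fails if $\M$ is reducible. If (ii) held, we would have $h_a>0$ for some~$a$. Let $b$ lie outside the component of~$a$. The function $\varphi(x)=|x|\,\mathbf 1_{\{|x|_b=0\}}$ is sub-additive. The ratio $\varphi(x)/|x|$ equals $1$ on $\{R^a=0\}$, where $b$ does not occur. On $\up b$ it tends to $0$ along exhaustive sequences. Both events have positive probability, which contradicts~(ii). \qed

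\section{The Law of Large Numbers along Stopping Times}\label{sec:ast}

\subsection{Statement of the Law}

In this section summability is not assumed.

\begin{theorem}\label{thm:ast}
Let $\pr$ be a Bernoulli measure on an irreducible heap monoid with finitely or countably many pieces, and suppose that a proper \AST\ exists.
\begin{enumerate}
\item Every proper \AST\ is exhaustive.
\item There is a positive vector $(\gamma_b)_{b\in\Sigma}$, unique up to a factor, such that almost surely, for all pieces $a$ and~$b$,
\[
\frac{|x|_b}{|x|_a}\to\frac{\gamma_b}{\gamma_a}\qquad\text{as }|x|_a\to\infty,\text{ uniformly over finite }x\leq\xi .
\]
If some proper \AST\ is integrable, then $\gamma$ can be normalized to have sum~$1$, and every integrable proper \AST\ $W$ satisfies the Wald identity
\begin{equation}\label{eq:wald}
\esp|W|_b=\gamma_b\,\esp|W|\qquad(b\in\Sigma).
\end{equation}
\item Let $W$ be an integrable proper \AST, and let $\varphi:\M\to\bbR$ be sub-additive, with $\sum_b\gamma_b\varphi(b)^+<\infty$. Then almost surely
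\begin{equation}\label{eq:var}
\lim_{n\to\infty}\frac{\varphi(W_n)}{|W_n|}=M\varphi:=\inf_U\frac{\esp\varphi(U)}{\esp|U|},
\end{equation}
where $U$ ranges over the integrable proper \AST. In particular the limit does not depend on~$W$. For additive~$\varphi$, it equals $\sum_b\gamma_b\varphi(b)$.
\end{enumerate}
\end{theorem}

If $\pr$ is summable, then by~\eqref{eq:kac} hitting times are integrable, and $\gamma$ is the vector of Theorem~\ref{thm:add}.

\begin{corollary}\label{cor:all}
If $\M$ is irreducible and $\pr$ is summable, and if $\varphi$ is as in point~3, then almost surely $\varphi(x)/|x|\to M\varphi$ along all cuts. In particular \eqref{eq:var} holds for every proper \AST, integrable or not.
\end{corollary}

\begin{proof}
Let $\varphi^+$ denote the positive part of the restriction of $\varphi$ to~$\Sigma$. Apply Theorem~\ref{thm:add} to~$\varphi^+$, and Theorem~\ref{thm:main} to $\varphi-\scal{\varphi^+}\cdot$, which is non-positive on~$\Sigma$. The limit is identified by applying~\eqref{eq:var} to a hitting time.
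\end{proof}

\subsection{A Non-Integrable Stopping Time in the Introductory Example}

\begin{proposition}\label{prop:counter}
In the example of Section~\ref{sec:ex}, take $q_i=2^{-i}$ and $s_i=i/(i+1)$. The proportion of server actions in $W_n$ tends a.s.\ to $1/3$ for every integrable proper \AST~$W$. There is a proper \AST\ for which its lower limit is a.s.~$0$.
\end{proposition}

\begin{proof}
The first round is the smallest sub-heap containing a server action. It is an \AST\ of mean length $L=3$, so the first claim follows from Theorem~\ref{thm:ast}.

Given sequences of positive integers $(k_i)$ and~$(j_i)$, define $W$ as follows. Take the first round. If its client is~$i$, continue with the smallest sub-heap of the rest which contains $k_i$ occurrences of~$a_{j_i}$. This is a proper \AST. Let $T_i$ be the rank of the first increment of $W$ whose initial round has a client~$\geq i$. The law of $|W_{T_i-1}|$ depends only on the pairs $(k_l,j_l)$ with $l<i$. So we can choose inductively $k_i>k_{i-1}$, and then~$j_i$, such that
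\[
\pr\bigl(|W_{T_i-1}|+1>k_i/i\bigr)\leq2^{-i},\qquad s_{j_i}^{k_i}\geq1-2^{-i}.
\]
Given that the increment of rank $T_i$ starts with client $l\geq i$, its second part is $a_{j_l}^{k_l}$ with probability at least $1-2^{-i}$. Hence, with probability at least $1-2^{1-i}$, the heap $W_{T_i}$ has length at least $k_i$ and contains at most $k_i/i$ server actions. The Borel--Cantelli lemma concludes.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ast}}

\subsubsection{Exhaustiveness}

The increments of a proper \AST\ $W$ are i.i.d.\ and non-empty. Some piece therefore occurs a.s.\ infinitely often in $\bigvee_nW_n$. By Lemma~\ref{lem:rec}, $W$ is exhaustive and every piece a.s.\ occurs infinitely often in~$\xi$.

\subsubsection{Ratios and the Wald Identity}

Let $(a,b)\in D$ with $a\neq b$. The occurrences of $a$ and $b$ form a chain in~$\xi$. The smallest sub-heap containing the first element of this chain is a proper \AST, whose $n$-th increment contains the $n$-th element of the chain and no other. The labels along the chain are thus i.i.d., and the two labels have probabilities at least $p_a$ and~$p_b$. Every sub-heap contains an initial segment of the chain. So $|x|_b/|x|_a$ tends uniformly to a constant $\kappa(a,b)\in(0,\infty)$ as $|x|_a\to\infty$; in particular $|x|_b\to\infty$.

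Multiplying along a path of $(\Sigma,D)$ extends this to all pairs of pieces. Being limits of ratios, the constants satisfy $\kappa(o,a)\kappa(a,b)=\kappa(o,b)$. We fix a piece $o$ and put $\gamma_b=\kappa(o,b)$.

For a proper~$W$ we have $|W_n|_o\to\infty$, and $|W_n|_b/n\to\esp|W|_b$ a.s. Hence $\esp|W|_b=\gamma_b\,\esp|W|_o$. If $W$ is integrable, summing over $b$ shows that $\sum_b\gamma_b<\infty$, and gives~\eqref{eq:wald} after normalization.

\subsubsection{Uniqueness of the Limit}

By \eqref{eq:wald}, an additive function with $\sum_b\gamma_b\varphi(b)^+<\infty$ satisfies $\esp\varphi(U)/\esp|U|=\sum_b\gamma_b\varphi(b)$ for every~$U$, and \eqref{eq:var} follows from the Strong law. For a sub-additive function, we subtract $\scal{\varphi^+}\cdot$ and reset the value at~$0$. We may thus assume that $\varphi\leq0$ and $\varphi(0)=0$.

Kingman's theorem, applied to the i.i.d.\ increments of~$W$, gives
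\[
\lim_{n\to\infty}\frac{\varphi(W_n)}{|W_n|}=\inf_{j\geq1}\frac{\esp\varphi(W_j)}{\esp|W_j|}\geq M\varphi .
\]

For the reverse inequality, let $U$ be an integrable proper \AST, with increments $B_1,B_2,\dots$ Lemma~\ref{lem:enclose} is not available, so we compare $W_n$ with an iterate of $U$ of about the same length. Put $m=m(n)=\lfloor n\,\esp|W|/\esp|U|\rfloor$. By~\eqref{eq:wald}, the vectors $(|W_n|_b/n)_b$ and $(|U_m|_b/n)_b$ a.s.\ converge coordinatewise to the same vector $\esp|W|\,\gamma$, and their sums converge to~$\esp|W|$. By Scheff\'e's lemma they converge in~$\ell^1$. The number of elements of $U_m$ lying outside $W_n$ is therefore
\[
e_n=\sum_b\bigl(|U_m|_b-|W_n|_b\bigr)^+=o(n).
\]

Put $y_i=W_n\wedge U_i$. Then
\[
W_n=(y_1-y_0)\cdots(y_m-y_{m-1})\cdot(W_n-y_m),
\]
and $y_i-y_{i-1}$ is the part of $B_i$ lying in~$W_n$. It equals $B_i$ for all but at most $e_n$ indices $i\leq m$. Fix $T>0$ and let $\varphi_T=\max(\varphi,-T)$. Since $\varphi$ is sub-additive and non-positive,
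\[
\varphi(W_n)\leq\sum_{i\leq m\,:\;y_i-y_{i-1}=B_i}\varphi(B_i)\leq\sum_{i=1}^m\varphi_T(B_i)+Te_n .
\]
Hence $\lim\varphi(W_n)/|W_n|\leq\esp\varphi_T(U)/\esp|U|$. The left-hand side is a constant, so we may let $T\to\infty$ and take the infimum over~$U$. This proves~\eqref{eq:var}. \qed

\section{Cut-Invariant Large Deviations}\label{sec:ld}

\subsection{Statement of the Estimate}

Let $\M$ be irreducible, let $\pr$ be a summable Bernoulli measure, and let $\varphi:\Sigma\to\bbR$ be bounded and not constant. Put $M\varphi=\sum_b\gamma_b\varphi(b)$. For $\lambda\in\bbR$, the sum over cliques
\[
\sum_\delta(-t)^{|\delta|}f(\delta)\,e^{\lambda\scal\varphi\delta}
\]
is an entire function of~$t$. By Lemma~\ref{lem:gap} below, it has a smallest positive zero~$\rho(\lambda)$. Put
\[
\Lambda(\lambda)=-\log\rho(\lambda),\qquad\Lambda^*(s)=\sup_{\lambda\in\bbR}\bigl(\lambda s-\Lambda(\lambda)\bigr).
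\]
Let $L_n(\xi)$ be the set of sub-heaps of $\xi$ of length~$n$. It is never empty.

\begin{theorem}\label{thm:ld}
Let $M\varphi<s<\sup\varphi$. Then $0<\Lambda^*(s)<\infty$, and there are constants $C_1,C_2>0$ such that, for all large~$n$,
\begin{align*}
\frac{C_1}{\sqrt n}\,e^{-n\Lambda^*(s)}
&\leq\pr\bigl(\scal\varphi x\geq sn\text{ for all }x\in L_n(\xi)\bigr)\\
&\leq\pr\bigl(\scal\varphi x\geq sn\text{ for some }x\in L_n(\xi)\bigr)
\leq\frac{C_2}{\sqrt n}\,e^{-n\Lambda^*(s)}.
\end{align*}
\end{theorem}

The same bounds thus hold for any measurable choice of a sub-heap of length~$n$, even one which depends on the whole of~$\xi$. Lower deviations are obtained by changing $\varphi$ into~$-\varphi$. For a free monoid this is the order found by Bahadur and Ranga Rao~\cite{BR}, whose method of exponential tilting we follow.

\subsection{Proof of Theorem~\ref{thm:ld}}

\subsubsection{Removing the Choice of the Cut}

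Fix a piece~$a$. Let $\mathcal B_n$ be the set of heaps of length~$n$, and $\mathcal A_n\subseteq\mathcal B_n$ the set of those which are products of $a$-pyramids.

\begin{lemma}\label{lem:compare}
For every $E\subseteq\mathcal B_n$,
\[
h_a\sum_{x\in E\cap\mathcal A_n}f(x)\leq\pr(L_n\subseteq E)\leq\pr(L_n\cap E\neq\emptyset)\leq\sum_{x\in E}f(x).
\]
\end{lemma}

\begin{proof}
Only the first inequality needs an argument. Let $x\in\mathcal A_n$ and $k=|x|_a$. The event $\{x\leq\xi,\ R(\xi-x)=0\}$ has probability $f(x)h_a$, and on it $V_k=x$. A finite $y\leq\xi$ with $|y|_a\geq k$ contains~$x$. If $|y|_a\leq k$, then $y\vee x=x$ by~(P1). So $L_n=\{x\}$ on this event. In particular these events are disjoint.
\end{proof}

Since $h_a>0$, it remains to prove that, both for $\mathcal C_n=\mathcal A_n$ and for $\mathcal C_n=\mathcal B_n$,
\begin{equation}\label{eq:goal}
\sum_{x\in\mathcal C_n\,:\;\scal\varphi x\geq sn}f(x)\asymp n^{-1/2}e^{-n\Lambda^*(s)}.
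\end{equation}
Here $\asymp$ means that the ratio stays between two positive constants for large~$n$.

\subsubsection{Generating Series}

Let $w:\M\to(0,\infty)$ be multiplicative, with $\sum_{b\in\Sigma}w(b)<\infty$. For $S\subseteq\Sigma$ and $b\in S$, put
\[
G_S(t)=\sum_{x\in\M_S}w(x)t^{|x|},\qquad
P^b_S(t)=\sum_{v\in\Pyr_b\cap\M_S}w(v)t^{|v|},\qquad
\mu_S(t)=\sum_{\delta}w(\delta)(-t)^{|\delta|},
\]
the last sum being over the cliques of~$\M_S$. It is dominated by $\prod_b(1+w(b)|t|)$, so $\mu_S$ is entire. For finite~$\Sigma$, the next lemma is a form of the known simplicity of the smallest root of the M\"obius polynomial~\cite{KMM}.

\begin{lemma}\label{lem:gap}
The radius of convergence $\rho$ of $G_\Sigma$ is the smallest positive zero of~$\mu_\Sigma$, and $\rho\leq1/w(b)$ for every piece~$b$. The series $G_{\Sigma\setminus\{a\}}$ and $P^a_\Sigma$ have radius larger than~$\rho$, and $P^a_\Sigma(\rho)=1$.
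\end{lemma}

\begin{proof}
The identity $G_S\,\mu_S=1$ of~\cite{CF} passes from finite to infinite $S$ by dominated convergence, for $|t|<1/\sum_bw(b)$. By Pringsheim's theorem the radius of~$G_S$, if finite, is the smallest positive zero of~$\mu_S$, and $G_S$ diverges there. The powers of $b$ show that $\rho\leq1/w(b)$.

By~(P2), for $b\in S$,
\begin{equation}\label{eq:fact}
G_S=G_{S\setminus\{b\}}\sum_{k\geq0}(P_S^b)^k .
\end{equation}
Taking $S=\Sigma$ and letting $t\uparrow\rho$ gives $P^b_\Sigma(\rho)\leq1$. If $a\notin S$, then $P_S^b(\rho)<1$, since by (P4) some $b$-pyramid contains~$a$. For such~$S$, finiteness of $G_{S\setminus\{b\}}(\rho)$ thus implies that of $G_S(\rho)$.

Choose a finite set $F\ni a$ with $\rho\sum_{b\notin F}w(b)<1$. Then $G_{\Sigma\setminus F}(\rho)<\infty$. Adding the pieces of $F\setminus\{a\}$ one at a time gives $G_{\Sigma\setminus\{a\}}(\rho)<\infty$, so this series has radius larger than~$\rho$. So has~$P^a_\Sigma$, which is dominated coefficientwise by $w(a)\,t\,G_{\Sigma\setminus\{a\}}(t)$. Since $G_\Sigma(\rho)=\infty$, \eqref{eq:fact} forces $P^a_\Sigma(\rho)=1$.
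\end{proof}

Take $w(x)=f(x)e^{\lambda\scal\varphi x}$, and write $P(t,\lambda)=P^a_\Sigma(t)$ and $Z(t,\lambda)=G_{\Sigma\setminus\{a\}}(t)$. By~(P2), the sum
\[
S_n(\lambda)=\sum_{x\in\mathcal C_n}f(x)e^{\lambda\scal\varphi x}
\]
is the coefficient of $t^n$ in $1/(1-P)$ if $\mathcal C_n=\mathcal A_n$, and in $Z/(1-P)$ if $\mathcal C_n=\mathcal B_n$.

Fix a real~$\lambda_0$. By Lemma~\ref{lem:gap}, and because $\varphi$ is bounded, $P$ and $Z$ are holomorphic for $t$ in a disc of radius larger than $\rho(\lambda_0)$ and for complex $\lambda$ near~$\lambda_0$. The series $P(\cdot,\lambda_0)$ has non-negative coefficients, and that of $t$ is positive since $a\in\Pyr_a$. So $\rho(\lambda_0)$ is a simple zero of $1-P(\cdot,\lambda_0)$, and the only one in a closed disc of slightly larger radius. By Rouch\'e's theorem this persists for $\lambda$ near~$\lambda_0$, and the zero is a holomorphic extension of~$\rho(\lambda)$. The residue theorem gives, uniformly in a complex neighbourhood of~$\lambda_0$,
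\begin{equation}\label{eq:qp}
S_n(\lambda)=A(\lambda)\,e^{n\Lambda(\lambda)}\bigl(1+O(\eta^n)\bigr),
\end{equation}
with $\eta<1$, $A$ holomorphic and $A(\lambda_0)>0$.

For real~$\lambda$, the weights $f(v)\exp(\lambda\scal\varphi v-\Lambda(\lambda)|v|)$ form a probability on~$\Pyr_a$; let $\esp^\lambda$ be its expectation. Differentiating its total mass twice, we get
\[
\Lambda'(\lambda)=\frac{\esp^\lambda\scal\varphi v}{\esp^\lambda|v|},\qquad
\Lambda''(\lambda)=\frac{\esp^\lambda\bigl[(\scal\varphi v-\Lambda'(\lambda)|v|)^2\bigr]}{\esp^\lambda|v|}.
\]
If $\Lambda''(\lambda)$ vanished, (P4) and induction on the distance to $a$ would show that $\varphi$ is constant. So $\Lambda''>0$. As $V^a$ is a.s.\ finite, $P(1,0)=1$. Hence $\Lambda(0)=0$, and $\Lambda'(0)=M\varphi$ by~\eqref{eq:kac}. Finally $\Lambda(\lambda)\geq\log p_b+\lambda\varphi(b)$ for all~$b$, so that $\lim_{\lambda\to\infty}\Lambda'(\lambda)\geq\sup\varphi$. There is thus a unique $\lambda>0$ with $\Lambda'(\lambda)=s$, and $\Lambda^*(s)=\lambda s-\Lambda(\lambda)>0$.

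\subsubsection{Tilting}

With this value of~$\lambda$, draw $x\in\mathcal C_n$ with probability $f(x)e^{\lambda\scal\varphi x}/S_n(\lambda)$, and put $Y_n=\scal\varphi x-sn$. By~\eqref{eq:qp}, the left-hand side of~\eqref{eq:goal} equals
\begin{equation}\label{eq:tilt}
S_n(\lambda)\,e^{-\lambda sn}\,\esp\bigl(e^{-\lambda Y_n}\mathbf 1_{\{Y_n\geq0\}}\bigr)
\asymp e^{-n\Lambda^*(s)}\,\esp\bigl(e^{-\lambda Y_n}\mathbf 1_{\{Y_n\geq0\}}\bigr).
\end{equation}

We use Hwang's quasi-powers theorem (\cite{Hw}; see also \cite[\S~IX.5]{FS}). Suppose that real random variables $Y_n$ satisfy $\esp e^{zY_n}=e^{nu(z)+v(z)}(1+O(\eta^n))$ uniformly in a complex neighbourhood of~$0$, where $\eta<1$, $u$ and $v$ are holomorphic, $u'(0)=0$ and $u''(0)=\sigma^2>0$. Then, with $\Phi$ the standard normal distribution function,
\[
\sup_y\bigl|\pr(Y_n\leq y)-\Phi\bigl(y/(\sigma\sqrt n)\bigr)\bigr|=O(n^{-1/2}).
\]
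By~\eqref{eq:qp}, this applies with $u(z)=\Lambda(\lambda+z)-\Lambda(\lambda)-sz$.

It follows that $\pr(j\leq Y_n<j+1)=O(n^{-1/2})$ uniformly in~$j$. It also follows that, for a large enough constant~$B$, $\pr(0<Y_n\leq B)\geq n^{-1/2}$ for all large~$n$. Since $\lambda>0$, the expectation in~\eqref{eq:tilt} is of order~$n^{-1/2}$. This proves~\eqref{eq:goal}, and with it Theorem~\ref{thm:ld}. \qed

\end{document}
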